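# The Liouville property of plurisubharmonic functions from one holomorphic disc

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

This note gives a short proof of the Liouville theorem of Ni and Tam for plurisubharmonic functions on nonnegatively curved Kähler manifolds. The proof applies the sub-mean value inequality on a single holomorphic disc. Neither the plurisubharmonic function nor the distance function is ever differentiated.

The subject goes back to a problem posed by Ni in [N]:

*Does nonnegative Ricci curvature on a complete noncompact Kähler manifold rule out nonconstant plurisubharmonic functions growing more slowly than the logarithm of the distance?*

Ni and Tam [N-T1, Theorem 1] showed that nonnegative holomorphic bisectional curvature does, for smooth functions with $\Delta u\le \exp(C(r^2+1))$. We prove their theorem in the following form.

**Theorem 1.** *Let $M$ be a connected complete noncompact Kähler manifold with nonnegative holomorphic sectional curvature, and let $r$ be the distance from a fixed point. Then every plurisubharmonic function $u$ on $M$ with*

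$$
\limsup_{x\to\infty}\frac{u(x)}{\log r(x)}\le 0 \tag{0.1}
$$

*is constant.*

Here *plurisubharmonic* means that $u:M\to[-\infty,\infty)$ is upper semicontinuous and that $u\circ f$ satisfies the sub-mean value inequality for every holomorphic map $f$ from a disc to $M$. Holomorphic sectional curvatures are particular bisectional curvatures, and no condition is placed on $\Delta u$. Hence Theorem 1 contains [N-T1, Theorem 1].

Our contribution is the proof rather than the statement, so let us review the earlier ones. In [N-T1], $u$ is deformed by the heat equation. A maximum principle for tensors then splits the universal cover, and the identity $(\partial\bar\partial u)^m=0$ of [N], where $m=\dim_{\mathbb C}M$, excludes the factor on which the complex Hessian is positive. The same method was extended to continuous $u$, with no bound on $\Delta u$, in [N-T2, Theorem 3.2], and to other curvature conditions in [N-N].

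The simplest earlier proof known to us, and the closest to ours, is that of Liu [L, Theorem 9], who first weakened the hypothesis to holomorphic sectional curvature. (See [Y-Z] for almost Hermitian manifolds.) It follows the proof of his three circle theorem. The Hessian comparison theorem of Li and Wang [L-W] is derived from the Bochner formula and a Riccati inequality. The function is compared on annuli with barriers $a_\epsilon\log(r-\epsilon)+b_\epsilon$, and the cut locus is handled by Calabi's trick, with a second small parameter. After passing to limits, one concludes by the strong maximum principle.

The argument below uses no comparison theorem, no separate treatment of the cut locus, no limit of barriers and no strong maximum principle. It rests on the function

$$
F=\frac{1+e^{ku}}{r^2}.
$$

If $u$ is not constant, then $F$ has a local maximum for a suitable base point and a suitable $k>0$. But through that maximum there is a holomorphic disc on which $r^2$ is at most its Euclidean value, up to a cubic error, and the Euclidean version of $F$ is strictly subharmonic. The only geometric facts quoted are the Hopf–Rinow theorem, the variation formulas for energy, and the existence of holomorphic normal coordinates.

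Several ideas are borrowed. The observation that only the complex line tangent to a minimal geodesic matters is Liu's. Lemma 1.1 takes the place of the Li–Wang inequality in that direction, and the summand $1$ in $F$ supplies the strictness that Liu obtains from his $\epsilon$. Varying a geodesic $\gamma$ in the direction $J\gamma'$ is classical, see Tsukamoto [T]. So is bounding a nonsmooth distance from above by a smooth family of curves, see Wu [W]. Mean values of $r^2$ on holomorphic discs were studied by Lott [Lo] under a lower bound on the bisectional curvature.

## §1 An estimate on the distance along a holomorphic disc

In this section and the next, $M$ is as in Theorem 1, $o\in M$ is any point, and $r=d(o,\cdot)$. For $z=a+\sqrt{-1}\,b$ and a real tangent vector $X$, we write $zX=aX+bJX$.

In $\mathbb C^m$ with $o=0$, the disc $f(z)=(1+z)x$ satisfies $r(f(z))=r(x)|1+z|$. The following lemma gives a substitute for this disc on $M$.

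**Lemma 1.1.** *For every $x\ne o$ there are a constant $C$ and a holomorphic map $f$ from a disc about $0\in\mathbb C$ to $M$ such that $f(0)=x$ and*

$$
r^2(f(z))\le r^2(x)\,|1+z|^2+C|z|^3. \tag{1.1}
$$

*Proof.* Let $\gamma:[0,1]\to M$ be a minimal geodesic from $o$ to $x$ and let $T=\gamma'$, so that $|T|=r(x)$. The curve

$$
\gamma_z(t)=\exp_{\gamma(t)}\big(t\,zT(t)\big),\qquad 0\le t\le 1,
$$

joins $o$ to $\exp_x(zT(1))$. Its energy $E(z)=\int_0^1|\gamma_z'|^2dt$ is a smooth function of $z$, and $r^2(\gamma_z(1))\le E(z)$.

The variation $s\mapsto\gamma_{sz}$ has variation field $W=t\,zT$, and $W'=zT$ because $T$ and $J$ are parallel. Its transversal curves are geodesics, so the second variation has no boundary term. The first and second variation formulas therefore give the Taylor expansion

$$
\begin{aligned}
E(z)&=\int_0^1\Big(|T+W'|^2-\langle R(W,T)T,W\rangle\Big)dt+O(|z|^3)\\
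&=r^2(x)\,|1+z|^2-b^2\int_0^1t^2\langle R(JT,T)T,JT\rangle\,dt+O(|z|^3).
\end{aligned}
$$

The last integral is nonnegative by the curvature hypothesis. Thus (1.1) holds with $\exp_x(zT(1))$ in place of $f(z)$.

Now take holomorphic normal coordinates centered at $x$, and let $f(z)$ be the point with coordinates $zT(1)$. This map is holomorphic. The Christoffel symbols vanish at $x$, so $\exp_x(X)=X+O(|X|^3)$ in these coordinates. Hence $f(z)$ lies within distance $O(|z|^3)$ of $\exp_x(zT(1))$, and (1.1) follows from the triangle inequality. ∎

## §2 Proof of the Liouville theorem

**Lemma 2.1.** *If $v$ is plurisubharmonic on $M$, then $F=(1+e^v)/r^2$ has no local maximum on $M\setminus\{o\}$.*

*Proof.* Suppose that $x$ is a local maximum, and let $f$ be the disc of Lemma 1.1. For small $z$ we have $1+e^{v(f(z))}\le F(x)\,r^2(f(z))$. Applying (1.1) and dividing by $|1+z|^2$, we obtain

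$$
\frac1{|1+z|^2}+\frac{e^{v(f(z))}}{|1+z|^2}\le 1+e^{v(x)}+C'|z|^3 \tag{2.1}
$$

for some constant $C'$.

Average (2.1) over a small circle $|z|=\rho$. Since $(1+z)^{-1}=\sum_{n\ge0}(-z)^n$, the first term has mean $1+\rho^2+\rho^4+\cdots$. The second term is the exponential of $v\circ f-2\log|1+z|$, so it is subharmonic and its mean is at least its value $e^{v(x)}$ at the center. Hence $\rho^2\le C'\rho^3$ for all small $\rho>0$, which is impossible. ∎

*Proof of Theorem 1.* Suppose that $u$ is not constant. After adding a constant, we can find points $o$ and $q$ with $u(o)<0<u(q)$. Condition (0.1) does not depend on the base point, so we measure $r$ from $o$. By upper semicontinuity there is $\delta>0$ such that $u<0$ on $\{r\le\delta\}$. In particular $r(q)>\delta$.

Fix $k>0$ so large that $F=(1+e^{ku})/r^2$ satisfies $F(q)>2/\delta^2$. On $\{r=\delta\}$ we have $F<2/\delta^2$. By (0.1), $e^{ku}\le r$ outside a compact set, so $F\to0$ at infinity. Since $F$ is upper semicontinuous and closed balls are compact, $F$ attains its maximum over $\{r\ge\delta\}$, and it does so at a point with $r>\delta$. This contradicts Lemma 2.1 for $v=ku$. ∎

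**Remarks.** 1. The function $\log(1+|z|^2)$ on $\mathbb C^m$ shows that (0.1) cannot be relaxed to $u=O(\log r)$.

2. Curvature enters only through the sign of $\int_0^1t^2\langle R(JT,T)T,JT\rangle\,dt$ along one minimal geodesic. A lower bound on the Ricci curvature does not control this integral, so the argument does not answer Ni's question in its original generality.
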